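\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calR}{\mathscr{R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Severi Varieties on the Atiyah Ruled Surface]
{Severi Varieties on the Atiyah Ruled Surface:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Severi Variety, Atiyah Ruled Surface, Characteristic Series}
\subjclass{14H10, 14H20, 14H52, 14J26}

\begin{abstract}
Chang, Chen and Zahariuc showed that, on the Atiyah ruled surface over a general
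elliptic curve, a general curve of given class and geometric genus has no
singularities besides nodes and ordinary triple points. We deduce this from
Riemann--Roch, in all genera at once, by differentiating the curve with respect
to the modulus of the elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the singularities of curves of fixed geometric genus on an
elliptic ruled surface.

The \emph{Atiyah ruled surface} over a smooth elliptic curve $E$ is
$\pi:R=\PP\calE\to E$, where $\calE$ is the nonsplit extension of $\OO_E$ by
itself. We write $D$ for its only section with $D^2=0$ and $F_p$ for its fiber
over $p\in E$. The Severi variety $V_{R,L,g}$ parametrizes the integral curves of
geometric genus $g$ in a linear system $|L|$. We give a new proof of the
following theorem of X.~Chang, X.~Chen and A.~Zahariuc \cite[Theorem 1.1]{CCZ}.

\begin{Theorem}\label{thm:main}
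Let $R$ be the Atiyah ruled surface over $E$, let $L$ be an ample line bundle on
$R$, let $g\ge1$ and let $[C]$ be a general member of $V_{R,L,g}$.
\begin{itemize}
\item If $L.D\ge2$, then $C$ is nodal.
\item If $L.D=1$ and $E$ is general, then each singular point of $C$ is a node or
an ordinary triple point.
\end{itemize}
\end{Theorem}

Let $f:\Gamma\to R$ be the normalization of $C$. The deformations of $f$ in $R$
cut out on $\Gamma$ the \emph{characteristic series} $|K_\Gamma+2f^*D|$. A
classical argument of Zariski and Arbarello--Cornalba reads off the singularities
of $C$ from this series when its degree is large enough \cite{Z,AC}; see also
\cite[Section 3.B]{HM} and \cite{DS}. This settles the case $L.D\ge2$. When
$L.D=1$, the divisor $f^*D$ is a single point $P$, and $|K_\Gamma+2P|$ is too
small.

Our observation is that the series can be enlarged. By a well-known example of
Serre \cite[Chapter VI, \S3]{H}, the complex manifold $R\setminus D$ is
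$\CC^*\times\CC^*$, whatever $E$ is. So if we deform $E$ together with $C$, the
affine part of $C$ still moves in a \emph{fixed} surface. The additional parameter
contributes a form with a triple pole at $P$, and the characteristic series becomes
\[
|K_\Gamma+3P|.
\]
This series is very ample, and the classical argument now proves the theorem.

A short calculation with the additional form also recovers the finer statement
\cite[Theorem 1.2]{CCZ} about curves of genus one, in a slightly sharper version.

\begin{Theorem}\label{thm:one}
Let $R$ be the Atiyah ruled surface over a general $E$, let $L=mD+F_p$ with
$m\ge1$, and let $f:\Gamma\to R$ be the normalization of an arbitrary
$[C]\in V_{R,L,1}$. Regard $\pi\circ f$ as an isogeny of degree $m$.
\begin{itemize}
\item If $\ker(\pi\circ f)$ does not contain the $2$-torsion subgroup $\Gamma[2]$,
then $C$ is nodal. This is always the case if $4\nmid m$.
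\item If $\ker(\pi\circ f)$ contains $\Gamma[2]$, then $C$ has exactly one ordinary
triple point and is nodal elsewhere. Such curves exist whenever $4\mid m$.
\end{itemize}
\end{Theorem}

The only earlier proof known to us is the one in \cite{CCZ}, whose arXiv version
we follow. It starts with $g=1$, where it combines the monodromy of an elliptic K3
surface, a degeneration to a nodal fiber and a case analysis of pairs of torsion
points. It then reaches $g\ge2$ by degenerating $R$ to $E\times\PP^1$ and blowing
up repeatedly. None of these steps is needed here, and Theorem \ref{thm:main} no
longer depends on Theorem \ref{thm:one}.

Differentiating a curve along a deformation of the ambient variety is a familiar
device; see, e.g., \cite{X}. The two logarithmic forms on $\CC^*\times\CC^*$
appear, as differentials with integer periods, in the work of S.~Grushevsky and
I.~Krichever on Calogero--Moser spectral curves \cite{GK}, where the modulus of
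$E$ also varies. Curves with $L.D=1$ are the subject of \cite{S2}, and
A.~L.~Knutsen and M.~Lelli-Chiesa proved an analogue of Theorem \ref{thm:one} on
abelian surfaces \cite{KL}.

\subsection*{Conventions}

The ground field is $\CC$ and parameter spaces are reduced. A general member of a
variety is a member of a suitable dense Zariski open subset, so all components are
taken into account. ``$E$ is general'' means that $j(E)$ avoids a finite set
depending only on the numerical class of $L$.

\section{The Atiyah Ruled Surface and $\CC^2/\ZZ^2$}

We first recall the analytic description of $R$.

\begin{Proposition}\label{prop:model}
Let $\operatorname{Im}\tau>0$, let $E=\CC/(\ZZ+\ZZ\tau)$ and let $R_\tau$ be the
quotient of $\CC\times\PP^1$ by the action
\begin{equation}\label{eq:action}
(z,w)\longmapsto(z+a+b\tau,\ w+b),\qquad (a,b)\in\ZZ^2.
\end{equation}
\begin{enumerate}
\item $R_\tau$ is the Atiyah ruled surface over $E$, with $D=\{w=\infty\}$. The
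form $dz\wedge dw$ has divisor $-2D$.
\item The coordinates $u=z-\tau w$ and $w$ identify $R_\tau\setminus D$ with the
surface $X=\CC^2/\ZZ^2$, which does not depend on $\tau$.
\item The translations of $(z,w)$ act on $R_\tau$. They permute transitively the
line bundles in any ample numerical class.
\end{enumerate}
\end{Proposition}

\begin{proof}
The surface $R_\tau$ is the projectivization of the extension of $\OO_E$ by
$\OO_E$ with cocycle $a+b\tau\mapsto b$. A splitting would be an entire function
with $h(z+1)=h(z)$ and $h(z+\tau)=h(z)+1$. There is none, since $h'$ would be
constant. As $\dim\Ext^1(\OO_E,\OO_E)=1$, we get $R_\tau\cong\PP\calE$. The rest
of (1) is clear in the coordinate $1/w$.

For (2), note that \eqref{eq:action} reads $(u,w)\mapsto(u+a,w+b)$.

Translations commute with \eqref{eq:action} and preserve $D$. A line bundle $L$
has the form $\OO(mD)\otimes\pi^*A$ with $\deg A=L.D$, and $E$ acts transitively
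on its line bundles of any given positive degree. This gives (3).
\end{proof}

Fix $g\ge1$ and the positive integers $m=L.F_p$ and $n=L.D$. Let $W_R$ be the
locally closed subset of the Hilbert scheme of $R$ consisting of the integral
curves of geometric genus $g$ that are \emph{numerically} equivalent to $L$.

\begin{Lemma}\label{lem:W}
Let $R$ be the Atiyah ruled surface over any $E$.
\begin{enumerate}
\item Each component of $W_R$ has dimension at least $g+2n-1$.
\item A translation invariant property of a general member of $W_R$ also holds for
a general member of $V_{R,L,g}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) is the usual expected dimension. Let $f:\Gamma\to R$ be the normalization
of $[C]\in W_R$ and let $N_f=f^*T_R/T_\Gamma$. The deformations of $f$, with $R$
fixed and $\Gamma$ varying, have tangent space $H^0(N_f)$ and obstructions in
$H^1(N_f)$ \cite[\S3.4.2]{S1}. Hence they depend on at least
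$\chi(N_f)=-K_R.C+g-1=g+2n-1$ parameters. A small deformation of $f$ is still
birational onto its image, so it is determined by that image.

For (2), suppose that the property holds on a dense open set $U\subset W_R$.
Replacing $U$ by the union of its translates, we may assume that it is invariant.
Any $[C]\in V_{R,L,g}$ is a limit of curves $[C_k]\in U$. By Proposition
\ref{prop:model}(3), translations tending to the identity move the $C_k$ into
$|L|$. Thus $U\cap V_{R,L,g}$ is dense in $V_{R,L,g}$.
\end{proof}

To let $E$ vary, take the Legendre family $\varphi$ of elliptic curves over
$B=\CC\setminus\{0,1\}$. A generator of the trivial line bundle $R^1\varphi_*\OO$
defines an extension of $\OO$ by $\OO$, and hence a projective family $\calR\to B$
in which every Atiyah ruled surface occurs. On a small disk in $B$ the period
$\tau$ is a coordinate, and $\calR$ is isomorphic to the family $\{R_\tau\}$,
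because two generators of $R^1\varphi_*\OO$ differ by a unit. The varieties $W_R$
are the fibers of a quasi-projective variety $W\to B$ inside the relative Hilbert
scheme of $\calR/B$.

\section{Characteristic Series}

Call a smooth irreducible locally closed subvariety $S\subset W$
\emph{admissible} if
\begin{itemize}
\item the normalizations $f_s:\Gamma_s\to C_s$, for $s\in S$, fit into a family
with $\{\Gamma_s\}$ smooth over $S$, and
\item locally on $S$, the singular points of $C_s$ form disjoint holomorphic
sections, and so do their preimages in $\Gamma_s$.
\end{itemize}
Every irreducible subvariety of $W$ has a dense open subset that is admissible. To
see this, normalize the total space of the family of curves, and apply generic
smoothness to this normalization, to the reduced locus of singular points of the
$C_s$, and to the reduced preimage of that locus.

Suppose that $f_s$ is a holomorphic family of maps from Riemann surfaces
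$\Gamma_s$ to a fixed complex surface $Y$. Fix $s$ and $v\in T_sS$, and drop the
subscript $s$. Choose a local coordinate $t$ along the fibers. We use a dot for
the derivative in the direction $v$ with $t$ held constant, and $d$ for the
differential along $\Gamma$. The \emph{characteristic section} of $v$ is
\[
\alpha_v=\dot f\wedge df\in H^0(K_\Gamma\otimes f^*K_Y^{-1}).
\]
It is globally defined, since another choice of $t$ changes $\dot f$ by a multiple
of $\partial f/\partial t$. We use it in two situations.
\begin{enumerate}
\item[(I)] $S$ is an admissible open subset of a component of $W_R$. We take $Y=R$
and put $N=K_\Gamma+2f^*D$.
\item[(II)] $n=1$ and $S$ is an admissible open subset of a component of $W$
dominating $B$. Here $f_s^*D$ is a single point $P_s$. We take $Y=X$, use the maps
$\Gamma_s\setminus\{P_s\}\to X$ given locally on $S$ by Proposition
\ref{prop:model}(2), and put $N=K_\Gamma+3P$.
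\end{enumerate}
In both cases we contract with $dz\wedge dw=du\wedge dw$ and regard $\alpha_v$ as
the $1$-form $\dot u\,dw-\dot w\,du$ on $\Gamma\setminus f^{-1}(D)$.

\begin{Proposition}\label{prop:complete}
In both situations, $v\mapsto\alpha_v$ is an isomorphism $T_sS\to H^0(\Gamma,N)$
for every $s\in S$. In particular, $\dim S=g+2n-1$ in {\rm(I)} and $\dim S=g+2$ in
{\rm(II)}. Moreover, in {\rm(II)} the map $S\to B$ is a submersion.
\end{Proposition}

\begin{proof}
In (I), $\alpha_v$ lies in $H^0(N)$ because $K_R=-2D$. As a tangent vector to the
Hilbert scheme of $R$, $v$ is a section of $\OO_C(C)$, and on the smooth locus of
$C$ this section is the normal component of $\dot f$. So $\alpha_v=0$ implies
$v=0$. Since $\dim S\ge g+2n-1=h^0(N)$ by Lemma \ref{lem:W} and Riemann--Roch, the
map is an isomorphism.

In (II), substituting $u=z-\tau w$ gives
\begin{equation}\label{eq:alpha}
\alpha_v=\dot z\,dw-\dot w\,dz-\dot\tau\,w\,dw
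=\frac{\dot y\,dz-\dot z\,dy}{y^2}+\dot\tau\,\frac{dy}{y^3},
\qquad y=\frac1w.
\end{equation}
Near $P$ the functions $z$ and $y$ are holomorphic in $(s,t)$, and $y$ is a local
coordinate on $\Gamma$ because $f^*D=P$. Hence $\alpha_v\in H^0(K_\Gamma+3P)$, and
$\alpha_v$ has a triple pole if and only if $\dot\tau\ne0$. If $\alpha_v=0$, then
$\dot\tau=0$, so $v$ is tangent to the Hilbert scheme of $R$ and $v=0$ as before.
By (I), the nonempty fibers of $W\to B$ have pure dimension $g+1$. Therefore
$\dim S=g+2=h^0(K_\Gamma+3P)$ and the map is again an isomorphism. Finally, some
section of $K_\Gamma+3P$ has a triple pole, so $\dot\tau\neq0$ for some $v$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We can now run the classical argument in the two situations together.

\begin{Proposition}\label{prop:sing}
Let $[C]\in S$. In situation {\rm(I)} with $n\ge2$, the curve $C$ is nodal. In
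situation {\rm(II)}, each singular point of $C$ is a node or an ordinary triple
point, and the preimages $x_1,x_2,x_3\in\Gamma$ of a triple point satisfy
\begin{equation}\label{eq:collinear}
x_1+x_2+x_3\sim3P.
\end{equation}
\end{Proposition}

\begin{proof}
Let $q$ be a singular point of $C$ and let $x_1,\dots,x_k$ be its preimages. In
(II) we have $q\notin D$, since $C.D=1$. So $q\in Y$ in both cases. As $S$ is
admissible, these points extend to local sections with $f_s(x_i(s))=q(s)$.
Choosing $t$ to vanish along $x_i(s)$, we find
\begin{equation}\label{eq:value}
\alpha_v(x_i)=\dot q\wedge df(x_i)\qquad\text{for } i=1,\dots,k,
\end{equation}
with the same vector $\dot q\in T_qY$ for all $i$. By Proposition
\ref{prop:complete}, every section of $N$ is of the form $\alpha_v$.

Since $\deg N\ge2g+1$, the values of a section of $N$ at any two distinct points
can be prescribed. By \eqref{eq:value}, the $df(x_i)$ are therefore nonzero and
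their images are distinct lines. That is, $q$ is an ordinary $k$-fold point.

Suppose that $k\ge3$. By \eqref{eq:value}, evaluation of $H^0(N)$ at $x_1,x_2,x_3$
factors through the plane $T_qY$, so it is not surjective. Thus
$H^1(N-x_1-x_2-x_3)\ne0$. The only line bundle of degree at least $2g-2$ with
nonzero $H^1$ is $K_\Gamma$, and hence
\[
N\sim K_\Gamma+x_1+x_2+x_3.
\]
In (I) the degrees do not match. In (II) this is \eqref{eq:collinear}. If
$k\ge4$, then \eqref{eq:collinear} also holds for $x_1,x_2,x_4$, so that
$x_3\sim x_4$. This is impossible, as $g\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:W}(2), it is enough to treat a general member of $W_R$. For
$n\ge2$ this is Proposition \ref{prop:sing}.

Let $n=1$. In each component of $W$ dominating $B$, choose a dense admissible open
subset that meets no other component, and let $U$ be the union of these subsets.
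Away from finitely many fibers, $W\setminus U$ has dimension at most $g+1$. So
\begin{equation}\label{eq:small}
\dim(W_R\setminus U)\le g
\end{equation}
for all but finitely many fibers $R$ of $\calR/B$. Only the genera
$g\le p_a(L)=m$ occur, so the exceptional set can be taken independent of $g$.
Every component of $W_R$ has dimension $g+1$. Hence $U\cap W_R$ is dense in $W_R$,
and Proposition \ref{prop:sing} applies to its members.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}

From now on $g=n=1$. In this case the curves can be written down.

\begin{Lemma}\label{lem:param}
Let $M\subset\ZZ^2$ be a subgroup of index $m$, let
$\Lambda=\{a+b\tau:(a,b)\in M\}$ and let $\wp$ and $\zeta$ be the Weierstrass
functions of $\Lambda$. There is a unique function $h(z)=\rho\,\zeta(z)+\kappa z$,
with $\rho,\kappa\in\CC$, such that
\begin{equation}\label{eq:quasi}
h(z+a+b\tau)=h(z)+b\qquad\text{for }(a,b)\in M.
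\end{equation}
It has the following properties.
\begin{enumerate}
\item $\rho\ne0$, and the map $f:\CC/\Lambda\to R_\tau$ given by $f(z)=(z,h(z))$ is
the normalization of a curve $[C_{M,\tau}]\in W_{R_\tau}$. Every member of
$W_{R_\tau}$ is a translate of some $C_{M,\tau}$.
\item As a function of $z$ and $\tau$, it satisfies
\begin{equation}\label{eq:burgers}
h_\tau+hh_z=\tfrac12\rho^2\wp'.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Condition \eqref{eq:quasi} is a pair of linear equations in $\rho$ and $\kappa$,
whose determinant is nonzero by Legendre's relation. No linear function satisfies
it, so $\rho\ne0$. Then $f^*D$ is the origin with multiplicity one. Hence $f$ is
birational onto its image, which has degree $m$ over $E$.

Conversely, let $f:\Gamma\to R_\tau$ be the normalization of a member of
$W_{R_\tau}$, and take $P$ as the origin of $\Gamma$. After a translation in $z$,
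the map $\pi\circ f$ is the natural isogeny $\CC/\Lambda\to E$ for some $M$. Thus
$f(z)=(z,h(z))$, where $h$ satisfies \eqref{eq:quasi}, has simple poles on
$\Lambda$ and is holomorphic elsewhere. It follows that $h'=\kappa-\rho\wp$ for
some constants, and a translation in $w$ removes the constant of integration.

For (2), differentiating \eqref{eq:quasi} shows that $h_\tau+hh_z$ is
$\Lambda$-periodic. It is odd, has poles only on $\Lambda$, and has leading term
$-\rho^2/z^3$ at the origin. These properties characterize $\frac12\rho^2\wp'$.
\end{proof}

By \eqref{eq:alpha}, the form $-(h_\tau+hh_z)\,dz$ is the characteristic section
of $\partial/\partial\tau$. The identity \eqref{eq:burgers} is a form of the heat
equation for theta functions, and its consequence \eqref{eq:line} below is also
known; see, e.g., \cite{B}.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $R$ satisfy \eqref{eq:small} and let $[C]\in W_R$. A translation preserving
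$C$ fixes the point $C\cap D$, so it is a translation in $w$ alone. It preserves
the finite set cut out by $C$ on a general fiber, so it is trivial. The orbit of
$[C]$ thus has dimension $2$, and it meets $U$ by \eqref{eq:small}. We may
therefore assume that $[C]\in U$. By Proposition \ref{prop:sing}, $C$ has only
nodes and ordinary triple points.

Let $C$ be a translate of $C_{M,\tau}$. The condition
$\Gamma[2]\subset\ker(\pi\circ f)$ means that $M\subset2\ZZ^2$. It implies
$4\mid m$, and when $4\mid m$ it is satisfied by $M=2\ZZ\oplus\frac m2\ZZ$. Each
$C_{M,\tau}$ has a translate in $|L|$. So it remains to show that $C$ has one
triple point if $M\subset2\ZZ^2$, and none otherwise.

Suppose that $M\subset2\ZZ^2$. Each half period of $\Lambda$ has the form
$z=a+b\tau$ with $a,b\in\ZZ$. Since $h$ is odd, \eqref{eq:quasi} gives
$h(z)=-h(z)+2b$, that is, $h(z)=b$. So all three points of order $2$ map to the
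point $(0,0)$ of $C_{M,\tau}$. This is the triple point found in \cite{CCZ}.

Conversely, consider any triple point of $C$. Since $U\to B$ is a submersion and
the components of $U$ are admissible, it extends to a holomorphically varying
triple point of $C_{M,\tau}$ as $\tau$ moves in a small disk. By
\eqref{eq:collinear}, its preimages have lifts $z_i(\tau)\in\CC$ with
\[
z_1+z_2+z_3=0.
\]
These have the same image in $R_\tau$, so
\[
z_i-z_j=a_{ij}+b_{ij}\tau\qquad\text{and}\qquad h(z_i)-h(z_j)=b_{ij}
\]
for integers $a_{ij},b_{ij}$ independent of $\tau$. Averaging over $j$, we obtain
constants $a_i,b_i$ such that
\[
z_i=a_i+b_i\tau\qquad\text{and}\qquad h(z_i)=b_i+c,
\qquad\text{where }c(\tau)=\frac13\sum_jh(z_j)=\frac\rho3\sum_j\zeta(z_j).
\]
Differentiate $h(z_i)=b_i+c$ with respect to $\tau$. Using $b_i=h(z_i)-c$ and
\eqref{eq:burgers}, we get
\begin{equation}\label{eq:line}
\frac{dc}{d\tau}=h_\tau(z_i)+b_ih_z(z_i)
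=\tfrac12\rho^2\wp'(z_i)+c\,\big(\rho\,\wp(z_i)-\kappa\big).
\end{equation}
So the three distinct points $(\wp(z_i),\wp'(z_i))$ lie on a line of slope
$-2c/\rho$. On the other hand, the addition formula for $\zeta$
\cite[Chapter XX]{WW} gives this slope as
\[
\frac{\wp'(z_1)-\wp'(z_2)}{\wp(z_1)-\wp(z_2)}
=2\big(\zeta(z_1+z_2)-\zeta(z_1)-\zeta(z_2)\big)
=-2\sum_j\zeta(z_j)=-\frac{6c}{\rho}.
\]
Hence $c$ vanishes identically, and \eqref{eq:line} becomes $\wp'(z_i)=0$. The
preimages of the triple point are therefore the three points of order $2$. In
particular, there is no other triple point. Finally, their differences generate
$\Gamma[2]$ and lie in $\ker(\pi\circ f)$, so $M\subset2\ZZ^2$.
\end{proof}

\end{document}
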